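# Quasi-condensation of hard-core bosons at the superfluid to Bose-glass transition in a one-dimensional incommensurate lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard-core bosons in the Aubry-André potential at and near the transition point $V=2$, where the one-particle states are neither Bloch-like nor localized. We prove that the ground state at $V=2$ is a quasi-condensate: the largest natural orbital occupation satisfies $cN^{\gamma}\le\lambda_1\le CN^{1-\gamma}$ for some $\gamma>0$. This holds on an open chain for every frequency of bounded type, every phase, every rational filling and almost every other filling. We also prove that $\lambda_1$ diverges at least as a power of $1/(V-2)$ when the transition is approached from the Bose glass. The proof combines an exact formula for a bosonic form factor with estimates on all scales that follow from self-duality.

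## I. Introduction

Two optical lattices with incommensurate periods realize the Aubry-André model [1], whose states pass from extended to localized at $V=2$. Cai, Chen and Wang [2] filled this lattice with hard-core bosons. They found numerically a superfluid with algebraically decaying density matrix for $V<2$, and a Bose glass with exponential decay for $V>2$.

Each phase has a rigorous counterpart. Without a potential, the density matrix decays with exponent $1/2$, which corresponds to $\lambda_1\sim\sqrt N$ [3]. When the one-particle dynamics is localized, it decays exponentially [4]. Neither method applies at the transition.

The transition point has been studied numerically by He *et al.* [5] and by Riche *et al.* [6]. The latter call its ground state a fractal quasi-condensate. They find $\lambda_1\sim N^{0.25}$ at filling $1/2$ and $\lambda_1\sim N^{0.17}$ at filling $0.29$. Logarithmic entanglement has also been observed there [7]. Recent rigorous work on the critical operator [8] concerns one-particle quantities. To our knowledge, it has not been proved that $\lambda_1$ is even unbounded at $V=2$.

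Here we prove that it grows as a positive power of $N$, and that there is no true condensate. The growth is a many-body effect, since the corresponding fermionic occupations never exceed one. We express the bosonic enhancement as a Gaussian mutual information. We then show that a positive fraction of all energy scales contribute a fixed amount to it.

## II. Model

We consider $N$ hard-core bosons on an open chain,
$$\mathcal H=-\sum_{x=1}^{L-1}(b_x^\dagger b_{x+1}+\mathrm{H.c.})+V\sum_{x=1}^{L}\cos 2\pi(\alpha x+\theta)\,b_x^\dagger b_x .$$
The Jordan-Wigner transformation gives free fermions with a tridiagonal one-particle matrix $h$. Let $E_1<\dots<E_L$ be its eigenvalues and $u_j$ its real normalized eigenvectors. The ground state $\Psi_N$ is nonnegative and corresponds to the Slater determinant of $u_1,\dots,u_N$. The density matrix is $\rho(x,y)=\langle\Psi_N|b_x^\dagger b_y|\Psi_N\rangle\ge0$, and $\lambda_1$ is its largest eigenvalue.

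Write $\|t\|_{\mathbb T}$ for the distance from $t$ to $\mathbb Z$. We assume that $\alpha$ has *bounded type*, meaning $\|k\alpha\|_{\mathbb T}\ge\kappa/|k|$ for all $k\neq0$. The golden mean used in [2,6] is an example. Any $m$ consecutive points of an orbit $\theta+x\alpha$ are then $\kappa/m$-separated and $C/m$-dense on the circle.

Fillings in $\mathbb Z+\alpha\mathbb Z$ label spectral gaps and have to be avoided. We call $\nu\in(0,1)$ *regular* if, for some $\delta>0$, the integers $j$ satisfying
$$\|\nu-k\alpha\|_{\mathbb T}\ge\delta2^{-j}\quad\text{for all }|k|\le2^j\tag{1}$$
have positive lower density.

Every rational filling $p/q$ is regular, because $\|\nu-k\alpha\|_{\mathbb T}\ge\|qk\alpha\|_{\mathbb T}/q$.

Almost every filling is regular as well. Take $\delta=2^{-p}$. Each arc on which (1) fails at level $j$ meets at most $C\delta2^{j'-j}$ such arcs of a level $j'\ge j+p$. So (1) fails at $m$ prescribed multiples of $p$ on a set of measure at most $(C\delta)^m$. It therefore fails at half of $p,2p,\dots,2mp$ on a set of measure at most $(4C\delta)^m$. For small $\delta$ the Borel-Cantelli lemma applies.

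Below, $c$ and $C$ are positive constants that depend only on $\alpha$ and $\nu$. The symbols $\chi_{\le n}$, $\chi_J$ denote projections onto sets of sites, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

## III. Quasi-condensation at the transition

**Theorem.** *Let $\alpha$ have bounded type and let $\nu$ be regular. There is $\gamma>0$ such that the following holds for all $\theta,V,L$ and all $1\le N\le L$ with $|N-\nu L|\le\sqrt L$. Put $Q=\min(L,|V-2|^{-1})$. Then*

*(a) $\lambda_1\ge cQ^{\gamma}$;*

*(b) $\rho(x,y)\le Cr^{-\gamma}$ for $x<y$, where $r=\min(y-x,\;x,\;L+1-y,\;Q)$.*

*In particular, at $V=2$,*
$$cN^{\gamma}\le\lambda_1\le CN^{1-\gamma}.$$

### A. The bosonic enhancement

This subsection is valid for any potential. Put
$$\varphi(n)=\langle\Psi_{N-1}|b_n|\Psi_N\rangle,\qquad u=u_N,\qquad K=h-E_N,\qquad A=|K|.$$
Projecting $\sum_nf(n)b_n\Psi_N$ onto $\Psi_{N-1}$ gives
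$$\lambda_1\ge\sum_n\varphi(n)^2.\tag{2}$$

**Lemma 1.** *If $u(n)\neq0$, then, with subscripts denoting principal submatrices,*
$$\varphi(n)^2=u(n)^2\,\frac{\det A_{<n}\,\det A_{>n}}{\det A_{\neq n}}.\tag{3}$$

*Proof.* As in [9], $\pm\varphi(n)$ is the determinant of the overlaps of $(1-2\chi_{<n})u_1,\dots,(1-2\chi_{<n})u_{N-1},\delta_n$ with $u_1,\dots,u_N$. Let $O$ be the matrix with columns $u_1,\dots,u_{N-1}$. Let $O_<$ consist of its rows $x<n$, and let $o$ be its row $n$. The overlap matrix is the Schur complement of the middle block in
$$\begin{pmatrix}1&-2O_<^T&0\\-O_<&1&-u_<\\o&0&u(n)\end{pmatrix}.$$
Eliminate the first block instead. With $S=1-2OO^T$, this gives
$$\varphi(n)=\big|\det\big(S_{[1,n]\times[1,n-1]},\;u_{[1,n]}\big)\big|.$$

Multiply on the left by the $n\times n$ matrix whose rows are $\delta_1^T$ and rows $1,\dots,n-1$ of $K$. It is triangular with determinant $\pm1$. Since $KS=A$ and $Ku=0$, we obtain $\varphi(n)=|u(1)|\det A_{<n}$. By reflection, also $\varphi(n)=|u(L)|\det A_{>n}$.

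Let $\Delta=\prod_{j\ne N}|E_j-E_N|$. The residue of $(h-z)^{-1}(1,L)$ at $E_N$ gives $|u(1)u(L)|=1/\Delta$. The adjugate of $A$ is $\Delta uu^T$, so $\det A_{\ne n}=\Delta u(n)^2$. Multiplying the two expressions for $\varphi(n)$ proves (3). ∎

The logarithm of the ratio in (3) is twice the mutual information between the two sides of $n$, for a Gaussian vector with covariance $A$ [10]. We bound it by the particle-hole pairs that a cut at $n$ creates.

**Lemma 2.** *Let $\eta_i$ be distinct powers of two, let $\Lambda>1$, and put*
$$w_i=\big\|1_{[\eta_i/\Lambda,\eta_i]}(K)\;\chi_{\le n}\;1_{[-\eta_i,-\eta_i/\Lambda]}(K)\big\|_2^2.$$
*Then $\varphi(n)^2\ge u(n)^2\exp\big[c\Lambda^{-2}\sum_i(w_i-16)\big]$, with an absolute constant $c$.*

*Proof.* We may assume $u(n)\ne0$. Let $p$ and $p'$ project orthogonally onto $A^{1/2}\ell^2(x<n)$ and $A^{1/2}\ell^2(x>n)$. The ratio in (3) equals $\prod_j(1-s_j^2)^{-1}$, where $s_j$ are the singular values of $pp'$. It is therefore at least $\exp\|pp'\|_2^2$.

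Write $B^\sharp=\chi_{\le n}B\chi_{>n}$ for any matrix $B$, and set
$$Y_\eta=(\eta A)^{1/2}(K-i\eta)^{-1},\qquad B_\eta=Y_\eta^*Y_\eta=\frac{\eta|K|}{K^2+\eta^2}.$$
The block of $(K-i\eta)^{-1}$ with rows $\ge n$ and columns $\le n$ has rank one. So $(1-p)Y_\eta\chi_{\le n}$ has rank at most one, and likewise $(1-p')Y_\eta\chi_{>n}$. Hence $B_\eta^\sharp$ differs from $(Y_\eta^*pp'Y_\eta)^\sharp$ by rank at most two. Since $\|Y_\eta\|\le1$ and $\sum_iY_{\eta_i}Y_{\eta_i}^*\le C$,
$$\sum_i\sum_{j\ge3}s_j(B_{\eta_i}^\sharp)^2\le\sum_i\|Y_{\eta_i}^*pp'\|_2^2\le C\|pp'\|_2^2 .$$

Fix $\eta=\eta_i$ and let $F=B_\eta B'$, where $B'=\eta K/(K^2+\eta^2/\Lambda^2)$. Then $\|F\|\le1$, $\|B'\|\le\Lambda$, and $B'^\sharp$ has rank at most two. From $F^\sharp=\chi_{\le n}B_\eta B'^\sharp+B_\eta^\sharp B'\chi_{>n}$ we get
$$\|F^\sharp\|_2^2\le4+\Lambda^2\sum_{j\ge3}s_j(B_\eta^\sharp)^2 .$$
As a function of $K$, we have $\pm F\ge1/4$ on $\pm[\eta/\Lambda,\eta]$. Evaluating in the eigenbasis gives $\|F^\sharp\|_2^2=\frac12\|[\chi_{\le n},F]\|_2^2\ge w_i/4$. The three estimates together prove the lemma. ∎

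### B. The critical resolvent

Let $H=H_\theta$ be the one-particle operator on $\ell^2(\mathbb Z)$ at $V=2$, with spectrum $\Sigma$ and integrated density of states $\mathcal N$. We use the standard facts [11] that $\mathcal N$ is continuous and that the Lyapunov exponent obeys the Thouless formula $\mathcal L(z)=\int\log|E'-z|\,d\mathcal N(E')\ge0$.

The shift $U$ and the multiplication $W$ by $e^{2\pi i(\alpha x+\theta)}$ generate the irrational rotation algebra $\mathcal A$. Its norm does not depend on $\theta$, and its unique trace is $\tau(a)=\int a_\theta(0,0)\,d\theta$.

Let $X$ be the position operator and $G(z)=(H-z)^{-1}$. For $E\in\Sigma$ and $z=E+i\eta$, define
$$R=\eta G(z),\qquad\xi=1+\|[X,R]\|,\qquad T(x,y)=\|\chi_{\le x}R\chi_{\ge y}\|\quad(x\le y),$$
$$D(\eta)=\tau(R^*R)=\int\frac{\eta^2\,d\mathcal N(E')}{(E'-E)^2+\eta^2}.$$
We have $\|R\|=1$, and $\xi\le3/\eta$ for $\eta\le1$.

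**Proposition 3.** *There is $\eta_0>0$ such that, for all $\theta$, all $E\in\Sigma$ and $0<\eta'\le\eta\le\eta_0$,*
$$T(x,y)\le Ce^{-c(y-x)/\xi},\qquad T(x,y)\ge c\quad\text{if }y-x\le3\xi,\tag{4}$$
$$\frac c\xi\le D(\eta)\le\frac C\xi,\qquad c\Big(\frac\eta{\eta'}\Big)^{c}\le\frac{\xi(\eta')}{\xi(\eta)}\le C\Big(\frac\eta{\eta'}\Big)^2.\tag{5}$$

*Proof. Step 1: self-duality.* The automorphism $\sigma:U\mapsto-W,\ W\mapsto-U^*$ of $\mathcal A$ fixes $H$. It satisfies
$$\sigma(e^{isX}Re^{-isX})_\theta=R_{\theta+s/2\pi}.\tag{6}$$
Hence $\|R_\theta-R_{\theta'}\|\le2\pi\xi|\theta-\theta'|$.

Averaging $e^{isX}Re^{-isX}$ against a Jackson kernel approximates $R$ within $1/100$ by a matrix of band width $k\le C\xi$. The norm of such a matrix is at most three times the supremum of its norms on intervals of length $k$. So $\|R\chi_J\|\ge1/4$ for some interval $J$ of length $k$.

Translation by $x$ replaces $\theta$ by $\theta+x\alpha$. The density of orbits and the Lipschitz bound therefore give
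$$\|R_\theta\chi_J\|\ge1/8\quad\text{for every }\theta\text{ and every interval with }|J|\ge C\xi.\tag{7}$$
In particular $D\ge c/\xi$. Continuity of $\mathcal N$ then shows that $\xi\to\infty$ uniformly as $\eta\to0$. We choose $\eta_0$ so that $\xi$ is large.

*Step 2: decay.* Write $R(x,y)=\psi_-(x)\psi_+(y)$ for $x\le y$, where $\psi_\pm$ are the solutions decaying at $\pm\infty$. Put $a(x)=\|\chi_{\le x}\psi_-\|$ and $b(y)=\|\chi_{\ge y}\psi_+\|$. Then $T(x,y)=a(x)b(y)\le1$, and
$$\|R\delta_j\|^2\le\frac{|\psi_+(j)|^2}{b(j)^2}+\frac{|\psi_-(j)|^2}{a(j)^2}\le\log\frac{b(j)^2\,a(j)^2}{b(j+1)^2\,a(j-1)^2}.$$
Sum over $x<j<y$, and use $b(x+1)\le1/a(x)$ and $a(y-1)\le1/b(y)$. This gives
$$T(x,y)^4\le\exp\big(-\|R\chi_{(x,y)}\|_2^2\big).$$
With (7), this proves the upper bound in (4).

*Step 3: analyticity.* Cut $\mathbb Z$ into blocks of length $d$, and let $R_k$ be the $k$-th block diagonal of $R$. For $|k|\ge2$,
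$$\|R_k\|\le\min\big(t_d,\;Ce^{-c|k|d/\xi}\big),\qquad t_d=\sup_\theta T_\theta(0,d).$$
Taking $d=\lceil\xi\rceil$ shows that $e^{isX}Re^{-isX}$ is a bounded holomorphic $\mathcal A$-valued function for $|\mathrm{Im}\,s|<c/\xi$. By (6), $R_\theta$ is holomorphic and bounded by $C$ in a strip $|\mathrm{Im}\,\theta|<8\omega$, where $\omega=c/\xi$.

Put $\tilde R_\theta(x,y)=\overline{R_{\bar\theta}(x,y)}$, and for $d\ge0$ define
$$f_d(\theta)=\sum_{x\le0,\;y\ge d}R_\theta(x,y)\tilde R_\theta(x,y).$$
For real $\theta$ this equals $T_\theta(0,d)^2$. The block being summed keeps rank at most one under continuation, so $|f_d|\le C$ in the strip.

Now take $d=\lfloor\varepsilon\xi\rfloor$. From $\|[X,R_k]\|\le(|k|+2)d\|R_k\|$ we get
$$\xi-1\le C\varepsilon\xi+C\xi\sqrt{t_d}/\varepsilon.$$
For a small fixed $\varepsilon$, it follows that $T_{\theta_0}(0,d)\ge c$ at some $\theta_0$. Let $d_0=\lfloor d/2\rfloor$. Monotonicity of $T$ gives $f_{d_0}(\theta_0+x\alpha)\ge c$ for $0\le x\le d_0$, and these points are $C/\xi$-dense.

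After rescaling by $\xi$, the function $f_{d_0}$ is thus bounded in a fixed strip and at least $c$ somewhere in each interval of fixed length. By Jensen's formula and Harnack's inequality,
$$\int_0^1\log f_{d_0}\,d\theta\ge-C,\qquad\#\{\text{zeros of }f_{d_0}\text{ per period in }|\mathrm{Im}\,\theta|\le4\omega\}\le C\xi.\tag{8}$$

*Step 4: scaling.* The mean of $\log[b(1)/b(0)]$ over $\theta$ is $-\mathcal L(z)$. So $\int\log f_d=\int\log f_0-2d\mathcal L(z)$. Since $f_0\le1$ on the real axis, (8) yields
$$\mathcal L(z)\le C/\xi,\qquad\int_0^1\log f_d\,d\theta\ge-C(1+d/\xi).\tag{9}$$
By the Thouless formula,
$$I(\eta):=\int_0^\eta D(s)\frac{ds}s\le\mathcal L(z)\le\frac C\xi\le CD(\eta).$$
Conversely, $D(s)\ge(s/\eta)^2D(\eta)$ gives $I\ge D/2$. Thus $D$, $I$ and $1/\xi$ are comparable, and $c\le\eta I'/I\le2$. This proves (5).

*Step 5: the lower bound at every phase.* We count zeros in a complex strip, in the spirit of Avila's global theory [12]. The functions $m(\theta)=\psi_+(1)/\psi_+(0)$ and $\mathcal B(\theta)=b(0)^2/|\psi_+(0)|^2$ extend meromorphically, since they can be written in terms of $R$ and $\tilde R$. With $\tilde m(\theta)=\overline{m(\bar\theta)}$, they satisfy
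$$\frac{f_{d+1}(\theta)}{f_d(\theta)}=(m\tilde m)(\theta+d\alpha)\,\frac{\mathcal B(\theta+d\alpha+\alpha)}{\mathcal B(\theta+d\alpha)},\qquad m(\theta)+\frac1{m(\theta-\alpha)}=2\cos2\pi\theta-z .$$
By the second identity, the poles of $m$ are the $\alpha$-translates of its zeros, with multiplicity. By the first, the zero count in (8) is therefore the same for every $f_d$.

Let $d=\lceil M\xi\rceil$ with $M\ge6$. Divide the circle into arcs of length between $\omega$ and $2\omega$. By (8), (9) and Markov's inequality, some arc has both of the following properties:

- $f_d\ge e^{-CM}$ at some point of the arc;
- the disc of radius $4\omega$ about its midpoint contains at most $C_0$ zeros of $f_d$, with $C_0$ independent of $M$.

Given $\theta$, the points $\theta-x\alpha$ with $0\le x\le d/2$ are $C/d$-dense and $\kappa/d$-separated. Fix $M$ so large that more than $C_0$ of them lie in the arc. One of these is at distance at least $\kappa/2d$ from all the zeros in the disc. Dividing out the Blaschke factors and applying Harnack's inequality gives $f_d\ge c$ at that point. Finally, for $0\le y\le3\xi$,
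$$T_\theta(0,y)^2\ge T_\theta(-x,d-x)^2=f_d(\theta-x\alpha)\ge c.\qquad∎$$

### C. The Fermi level

Choose $\mu\in\Sigma$ with $\mathcal N(\mu)=\nu$. Unless stated otherwise, $\xi$ and $D$ now refer to $E=\mu$. Given $\beta\in(0,1)$, call $k$ *two-sided* if $\Sigma$ meets both $\mu+[\beta2^{-k},2^{-k}]$ and $\mu-[\beta2^{-k},2^{-k}]$.

**Lemma 4.** *For some $\beta>0$, the two-sided $k$ have positive lower density.*

*Proof.* We use the trace formula of Connes [13]: a smooth projection $P\in\mathcal A$ has $\tau(P)\in k\alpha+\mathbb Z$, where
$$|k|=\big|\tau\big(P\big[[X,P],\partial_\theta P\big]\big)\big|.$$
Write $\|a\|_\tau^2=\tau(a^*a)$. For spectral projections of $H$, self-duality then gives $|k|\le4\pi\|[X,P]\|_\tau^2$.

Suppose that $\Sigma$ misses $[\mu+s,\mu+3s]$, with $s$ small, and let $P$ project below this gap. Then
$$[X,P]=-\frac1{2\pi}\int_{\mathbb R}[X,G(\mu+2s+it)]\,dt .$$
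By (4), $\|[X,R]\|_\tau^2\le4\sum_{d\ge1}\int T_\theta(0,d)^2d\theta\le C\xi$. Moreover $[X,G(z')]=Z[X,G(z)]Z$, where $Z=(H-z)G(z')$. The integrand therefore has $\tau$-norm at most:

- $C\sqrt{\xi(s)}/s$ for $|t|\le s$;
- $C\sqrt{\xi(|t|)}/|t|$ for $s\le|t|\le\eta_0$;
- $2/t^2$ for $|t|\ge\eta_0$.

Using (5) to integrate, we find $|k|\le C_1\xi(s)$.

For a large $j$ satisfying (1), choose $s=s_j$ with $C_1\xi(s)=2^j$. If $\Sigma$ misses $[\mu+s',\mu+3s]$ for some $s'\le s$, then
$$\delta2^{-j}\le\mathcal N(\mu+s')-\nu\le2D(s')\le C(s'/s)^c2^{-j}.$$
Hence $\Sigma$ meets $\mu+[cs_j,3s_j]$. The same argument applies below $\mu$. So the integer $k_j$ with $3s_j\le2^{-k_j}<6s_j$ is two-sided for a fixed $\beta$. By (5), $k_j\le Cj$, and each value arises from at most $C$ indices $j$. ∎

**Lemma 5.** *For large $Q$ there is $\eta_*\in[Q^{-1/5},Q^{-c}]$ with $|E_N-\mu|+|V-2|\le\eta_*$.*

*Proof.* Let $k$ be the largest two-sided integer with $\eta=2^{-k}\ge Q^{-1/5}$. By Lemma 4, $k\ge c\log Q$.

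For any $E\in\Sigma$, the $\mathcal N$-measure of $[E-\beta\eta,E+\beta\eta]$ is at least $D_E(t)-(t/\beta\eta)^2$. Since $D_E(t)\ge ct$, a suitable $t$ of order $\eta^2$ makes this at least $c\eta^2$. Thus each of $[\mu-2\eta,\mu]$ and $[\mu,\mu+2\eta]$ has measure at least $cL^{-2/5}$.

Let $N_\theta(E)$ count the eigenvalues up to $E$ of the chain at $V=2$. Decoupling $\mathbb Z$ into such chains shows that $\int N_\theta(E)\,d\theta=L\mathcal N(E)+O(1)$. Any two phases agree within $C/\sqrt L$ after a translation by at most $\sqrt L$ sites. By interlacing, for every $\theta$,
$$L\mathcal N(E-C/\sqrt L)-C\sqrt L\le N_\theta(E)\le L\mathcal N(E+C/\sqrt L)+C\sqrt L .$$
Changing $V$ moves each eigenvalue by at most $|V-2|\le1/Q$. So $|E_N-\mu|\le3\eta$, and we take $\eta_*=4\eta$. ∎

### D. The finite chain

Let $T^h$ be defined like $T$, with $h$ in place of $H$. For $1\le x\le y\le L$,
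$$|T^h(x,y)-T(x,y)|\le Ce^{-cy/\xi}+Ce^{-c(L-x)/\xi}+|V-2|/\eta.\tag{10}$$
To see this, first impose a Dirichlet condition at $0$. On $[1,\infty)$ this changes $R$ by a multiple of $\psi_+\psi_+^T$ of norm at most $2$. On the columns $\ge y$, the change has norm at most $2T(0,y)/T(0,1)\le Ce^{-cy/\xi}$. The deleted rows contribute at most $T(0,y)$.

The half-line operator thus inherits the upper bound in (4). It also inherits the lower bound at $(L,L+1)$ if $L\ge C\xi$; otherwise (10) is trivial. The same argument then applies at the right end. The last term in (10) comes from the resolvent identity.

Let $\Pi_k^\pm$ be the spectral projections of $h$ onto $\mu\pm[3\beta\eta/4,2\eta]$, where $\eta=2^{-k}$.

**Lemma 6.** *There is $C_2\ge4/\beta$ with the following property. If $k$ is two-sided, $C_2\eta_*\le\eta\le\eta_0$, and $n$ is at distance at least $C_2/\eta$ from both ends, then*
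$$\|\Pi_k^+\chi_{\le n}\Pi_k^-\|\ge c.$$

*Proof.* Write $\chi=\chi_{\le n}$ and $\mathcal J=[h,\chi]$. Up to sign, $\mathcal J=\delta_n\delta_{n+1}^T-\delta_{n+1}\delta_n^T$. Take $E\in\Sigma$, and let $\Pi$ project onto the eigenvalues of $h$ within $\beta\eta/4$ of $E$. We first show that
$$\|\Pi\mathcal J\Pi\|\ge c\eta.\tag{11}$$

Put $\eta_1=\varepsilon\beta\eta/4$, $\eta_2=\varepsilon\eta_1$, $R_j=\eta_j(h-E-i\eta_j)^{-1}$ and $\Phi=-iR_1$. The spectral theorem gives
$$\|(1-\Phi)R_2\|\le\varepsilon,\qquad\|\Phi(1-\Pi)\|\le\varepsilon.$$
Let $d=\lfloor\xi_E(\eta_2)\rfloor$, $p=\chi_{\le n-d}$ and $p'=\chi_{>n+d}$. By (5), $d/\xi_E(\eta_1)\to\infty$ as $\varepsilon\to0$.

Choose $\varepsilon$ small and then $C_2$ large. By (4) and (10), $\|pR_2p'\|\ge c$ with $c$ independent of $\varepsilon$, while $\|p\Phi(1-\chi)\|$ and $\|\chi\Phi p'\|$ are as small as we wish. Up to arbitrarily small errors, therefore,
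$$p\Phi[\chi,R_2]\Phi p'\approx p\Phi R_2\Phi p'\approx pR_2p'.$$
Hence $\|\Pi[\chi,R_2]\Pi\|\ge c/2$. Since $[\chi,R_2]=\eta_2^{-1}R_2\mathcal JR_2$, this proves (11).

Apply (11) at the two points of $\Sigma$ supplied by two-sidedness. This gives projections $\Pi_\pm\le\Pi_k^\pm$. Let $M_\pm$ be their $2\times2$ blocks on the sites $n,n+1$. Then
$$\|\Pi_+\mathcal J\Pi_-\|_2^2=\operatorname{Tr}(M_+\operatorname{adj}M_-)\ge2\sqrt{\det M_+\det M_-}=\|\Pi_+\mathcal J\Pi_+\|_2\,\|\Pi_-\mathcal J\Pi_-\|_2\ge c\eta^2 .$$
The operator $\Pi_+\mathcal J\Pi_-=[h-\mu,\Pi_+\chi\Pi_-]$ has rank at most two, and its norm is at most $4\eta\|\Pi_+\chi\Pi_-\|$. The claim follows. ∎

We must also exclude that $u=u_N$ is an edge state.

**Lemma 7.** *Let $\ell=\lfloor\xi(\eta_*)\rfloor$. For large $Q$, we have $\sum_{\ell<n\le L-\ell}u(n)^2\ge c$.*

*Proof.* Take $\psi_\pm$ at $z=\mu+i\eta$ with $\eta=\eta_*$, normalized by $a(0)=1$. By (4), $a$ and $b$ lie between $c$ and $C$ on $[0,\ell+1]$. So $q=|\psi_+|+|\psi_-|$ satisfies $\sum_{1\le x\le\ell}q(x)^2\le C$.

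Write $W_x(f,g)=f(x)g(x+1)-f(x+1)g(x)$, and set $u(0)=u(L+1)=0$. We have $|W_x(\psi_-,\psi_+)|=\eta$. By Lemma 5,
$$|W_x(\psi_\pm,u)-W_{x-1}(\psi_\pm,u)|\le2\eta|\psi_\pm(x)u(x)|.\tag{12}$$
Put $v(x)=(|W_x(\psi_+,u)|+|W_x(\psi_-,u)|)/\eta$. Then $|u|\le qv$, and $v(x-1)\le(1+2q(x)^2)v(x)$. Hence $\sum_{x\le\ell}u(x)^2\le Cv(\ell)^2$.

The ratios $\psi_\pm(\ell+1)/\psi_\pm(\ell)$ lie in opposite half-planes, so $|W_\ell(\psi_-,\bar\psi_+)|\le\eta$. Also $|W_\ell(\psi_+,\bar\psi_+)|=2\eta b(\ell+1)^2$. Since $u$ is real, the Plücker relation for $\psi_-,u,\psi_+,\bar\psi_+$ gives
$$|W_\ell(\psi_-,u)|\le C|W_\ell(\psi_+,u)|.$$
Summing (12) for $\psi_+$ over $\ell<x\le L$ now yields
$$v(\ell)\le C\|\chi_{(\ell,L-\ell]}u\|+Cb(L-\ell)/\eta.$$
The last term tends to zero as $Q\to\infty$, by (4) and $\xi\le3/\eta\le3L^{1/5}$. The right end is treated by reflection. Thus $1\le C\|\chi_{(\ell,L-\ell]}u\|^2+o(1)$. ∎

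### E. Occupation and density matrix

*Proof of (a).* Lemma 2 with no scales gives $\varphi^2\ge u^2$, so $\lambda_1\ge1$. We may therefore assume that $Q$ is large.

By (5) and Lemma 5, $\ell\ge Q^c$. Let $k_1=\lfloor c\log Q\rfloor$ with $c$ small. For every $n\in(\ell,L-\ell]$, Lemma 6 applies to all two-sided $k\le k_1$ with $2^{-k}\le\eta_0$. There are at least $c_2k_1$ of these. Since $|E_N-\mu|\le\beta2^{-k}/4$, the energy window of $\Pi_k^\pm$ lies in $E_N\pm2^{-k}[\beta/2,3]$.

Group the integers into runs $iM\le k<(i+1)M$. Apply Lemma 2 with $\eta_i=4\cdot2^{-iM}$ and $\Lambda=16\cdot2^M/\beta$. The windows have bounded overlap. So $w_i$ is at least $c_3$ times the number of admissible $k$ in run $i$, with $c_3$ independent of $M$. For a large fixed $M$,
$$\sum_i(w_i-16)\ge c_2c_3k_1-16(k_1/M+1)\ge c\log Q .$$
Hence $\varphi(n)^2\ge Q^\gamma u(n)^2$ for all $\ell<n\le L-\ell$. Equation (2) and Lemma 7 prove (a). ∎

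*Proof of (b).* We may assume that $r$ is large. Let $P$ project onto $u_1,\dots,u_N$, and put $S=1-2P$ and $J=[x,y-1]$. The Lieb-Schultz-Mattis formula [14] reads $2\rho(x,y)=|\det S_{J\times(J+1)}|$. Since $S$ is orthogonal,
$$4\rho(x,y)^2\le\exp\big(-\|S_{J\times(J+1)^c}\|_2^2\big)\le\exp\big(1-4\|(1-P)\chi_JP\|_2^2\big).\tag{13}$$

At least $c\log r$ two-sided $k$ satisfy $\max(r^{-1/2},C_2\eta_*)\le2^{-k}\le\eta_0$. Fix a continuous $g$ with $0\le g\le1$, equal to one on $[3\beta/4,2]$ and supported in $[\beta/2,3]$. Put $g_k=g(2^k(h-\mu))$. Then
$$g_k\Pi_k^-=0,\qquad\Pi_k^-\le P,\qquad\sum_kg_k^2\le C(1-P).$$

The function $g(t)$ is a uniform limit of polynomials in $(t\pm i)^{-1}$. By (4) and (10), the blocks of $g_k$ between half-lines at distance at least $r/3$ therefore tend to zero as $r\to\infty$, uniformly in these $k$. With $m$ the midpoint of $J$, this gives
$$\chi_{\le m}\,g_k\chi_J\Pi_k^-=-\chi_{\le m}\,g_k(\chi_{<x}+\chi_{\ge y})\Pi_k^-=-g_k\chi_{<x}\Pi_k^-+o(1).$$
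By Lemma 6, $\|g_k\chi_J\Pi_k^-\|\ge c$. Summing over $k$ gives $\|(1-P)\chi_JP\|_2^2\ge c\log r$, and (13) proves (b). ∎

Finally let $V=2$, so that $Q=L$, and decrease $\gamma$ below $1/2$ if necessary. With $d_x=\min(x,L+1-x)$, part (b) gives
$$0\le\rho(x,y)\le C\big[(1+|x-y|)^{-\gamma}+d_x^{-\gamma}+d_y^{-\gamma}\big].$$
Each of the three matrices on the right has norm at most $CL^{1-\gamma}$. Since $N$ is comparable to $L$, the theorem follows.

## IV. Summary

We have proved that hard-core bosons at the Aubry-André transition form a quasi-condensate, for every frequency of bounded type, every phase and every regular filling. The largest occupation grows as a power of $N$, while the condensate fraction vanishes as a power of $N$.

The theorem has three further consequences:

- At $V=2$ the density matrix has an algebraic upper bound. It has no uniform bound $C|x-y|^{-s}$ with $s>1-\gamma$, and so no exponential one.
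- At $V=2$ the lowest natural orbital is delocalized. Its weight on any site is at most $\rho(x,x)/\lambda_1\le CN^{-\gamma}$.
- For $V>2$, chains longer than $1/(V-2)$ have $\lambda_1\ge c(V-2)^{-\gamma}$. The occupation thus diverges as the transition is approached from the Bose glass.

This establishes the power-law growth seen numerically in [5,6]. We have not proved that $\log\lambda_1/\log N$ converges, or that it stays below $1/2$ as those data indicate. The proof uses open boundaries and does not address the superfluid fraction.

## References

[1] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980); S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[2] X. Cai, S. Chen and Y. Wang, arXiv:0911.3828.

[3] A. Lenard, J. Math. Phys. **5**, 930 (1964); B. M. McCoy, Phys. Rev. **173**, 531 (1968).

[4] R. Sims and S. Warzel, Commun. Math. Phys. **347**, 903 (2016); R. Seiringer and S. Warzel, arXiv:1512.05282.

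[5] K. He, I. I. Satija, C. W. Clark, A. M. Rey and M. Rigol, Phys. Rev. A **85**, 013617 (2012).

[6] F. Riche, M. Gonçalves, B. Amorim, E. V. Castro and P. Ribeiro, arXiv:2310.10757.

[7] G. Roósz, Z. Zimborás and R. Juhász, arXiv:2004.01901.

[8] Y. Qu and P. Wang, arXiv:2611.33930; *The diffusion exponent of the critical almost Mathieu operator*, arXiv:2612.27780.

[9] M. Rigol and A. Muramatsu, Phys. Rev. A **70**, 031603 (2004); N. Wu, arXiv:1709.00682.

[10] I. M. Gelfand and A. M. Yaglom, Amer. Math. Soc. Transl. (2) **12**, 199 (1959).

[11] J. Avron and B. Simon, Duke Math. J. **50**, 369 (1983); W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983).

[12] A. Avila, Acta Math. **215**, 1 (2015).

[13] A. Connes, C. R. Acad. Sci. Paris A **290**, 599 (1980); J. Bellissard, A. van Elst and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994).

[14] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).
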